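\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\usepackage[all]{xy}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LLeff}{\LL_{\mathrm{eff}}}
\newcommand{\sfL}{\mathsf{L}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
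\newcommand{\tU}{\widetilde{U}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Eff}{\operatorname{Eff}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\ps}[1]{[\![#1]\!]}

\begin{document}

\title[The mirror theorem for non-split toric bundles]
{A short proof of the mirror theorem for non-split toric bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Koto's mirror theorem for toric bundles built from vector bundles that need not split.
We add a trivial line to each of the vector bundles.
On the resulting larger toric bundle, the $I$-function solves first-order equations given by shift operators, and these equations force it to lie on the Givental cone.
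The theorem follows by sending an equivariant parameter to infinity.
The proof uses no earlier mirror theorem, no quantum Riemann-Roch or quantum Lefschetz theorem, and no recursion for the poles of the $I$-function.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
\label{sec:intro}

A mirror theorem for a smooth variety $X$ exhibits an explicit series, the $I$-function, as a point of Givental's Lagrangian cone $\cL_X$ \cite{Givental:symplectic}, and so makes the genus-zero Gromov-Witten invariants of $X$ computable.
For toric manifolds such a theorem goes back to Givental \cite{Givental:toric}.
Brown \cite{Brown} treated toric bundles formed from a sum of line bundles, settling a conjecture of Elezi \cite{Elezi}.
The splitting assumption was removed for projective bundles by Iritani and Koto \cite{IK}, and for general toric bundles by Koto \cite{Koto}.
The purpose of this paper is to give a simpler proof of Koto's theorem.

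Let $\sfL=(\LL^\vee,D,\omega)$ be smooth toric data, defining a subtorus $\K\subset\T=(\C^\times)^N$ (see Section \ref{sec:toric}).
Let $V_1,\dots,V_N$ be non-zero vector bundles over a smooth projective variety $B$, and put $V=\bigoplus_iV_i$.
The torus $\T$ scales the summands, and $\lambda_i$ denotes its weight on $V_i$.
The toric bundle is the fiberwise quotient $X=\X_\sfL(\vec V)=V/\!/_\omega\K$, and $u_1,\dots,u_N\in H^2_\T(X)$ are its relative toric divisor classes.

\begin{theorem}[{\cite[Theorem 1.1]{Koto}}; Theorem \ref{thm:main}]
\label{thm:intro_main}
Suppose that $V^\vee$ is globally generated.
Let $-zI_V^\lambda(-z)$ be a point of the equivariant cone $\cL_{V,\T}$ whose coefficients are polynomial in $\lambda$, and put
\[
\hI(z)=e^{\sum_it_iu_i/z}\sum_{\ell\in\LL}
\frac{q^\ell e^{\sum_iD_i(\ell)t_i}}
{\prod_{i=1}^N\prod_{c=1}^{D_i(\ell)}\prod_{\rho}(u_i+\rho+cz)}\,
I_V^{u+D(\ell)z}.
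\]
Here $\rho$ runs over the Chern roots of $V_i$, $q$ is the extended Novikov variable of the fiber, and $I_V^{u+D(\ell)z}$ is the result of the substitution $\lambda_i\mapsto u_i+D_i(\ell)z$.
Then $-z\hI(-z)$ is a point of $\cL_{X,\T}$.
\end{theorem}

The fiber need not be compact, and no positivity of $c_1(X)$ is assumed.

To our knowledge, the only proof of Theorem \ref{thm:intro_main} in the literature is the original one, which has three parts.
Koto first characterizes $\cL_{X,\T}$ by a recursion, whose coefficients he computes on moduli spaces of multiply covered orbits.
He then proves a twisted mirror theorem for the fixed loci, using Brown's theorem, the quantum Riemann-Roch theorem \cite{CG}, functoriality of virtual classes \cite{KKP} and the differential operators of \cite{IK}.
Finally he checks the recursion for $\hI$.
Ciocan-Fontanine and Koto \cite{CFK} have since treated flag bundles by similar methods.

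We work instead on the \emph{augmented bundle}
\[
W=\X_\sfL(V_1\oplus\cO,\dots,V_N\oplus\cO)\supset X.
\]
Scaling the $i$-th trivial summand gives a $\C^\times$-action on $W$, with an equivariant parameter $\mu_i$ and a shift operator $\cS_i$.
Let $\partial_i$ be the derivation $q^\ell\mapsto D_i(\ell)q^\ell$.
The main step is the following criterion.

\begin{theorem}[Theorem \ref{thm:criterion}]
\label{thm:intro_criterion}
Let $I$ be a series with values in the equivariant cohomology of $W$, rational in $z$, whose expansion at $z=\infty$ requires no localization.
Then $-zI(-z)$ is a point of the equivariant cone of $W$, provided that
\begin{itemize}
\item[\textbf{(A)}] this is true after setting $q=0$, and
\item[\textbf{(B)}] $(z\partial_i+u_i+\mu_i)I=\cS_iI$ for $1\le i\le N$.
\end{itemize}
\end{theorem}

Both conditions are easy to check for the analogue $I_W$ of $\hI$.
Condition \textbf{(A)} holds because stable maps to $W$ of fiber degree zero lift to $V\times\C^N$, and \textbf{(B)} holds term by term.
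Now $X$ is a fixed component of the diagonal $\C^\times$-action on the trivial summands.
After rescaling $q$, the restriction $I_W|_X$ tends to $\hI$ as the equivariant parameter tends to infinity.
In the same limit, the twist by the normal bundle of $X$ disappears from the localization formula (Proposition \ref{prop:limit}).
This proves Theorem \ref{thm:intro_main}.

Beyond the basic formalism of the Givental cone, we quote two results from Gromov-Witten theory: virtual localization \cite{GP}, and the intertwining property of shift operators \cite[Theorem 3.14]{Iritani:shift}.
Both concern general torus actions and involve no quotient or $I$-function.

\begin{remark}
Several ideas in the proof come from earlier work.
The closest is Iritani's proof \cite{Iritani:shift} of the toric mirror theorem, which identifies the $I$-function through equations of the form \textbf{(B)}.
The shift operators themselves originate in \cite{OP,BMO,MO}.
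Iritani's argument does not apply directly to $X$, because the shift operators of $X$ move the argument $\lambda$ of $I_V^\lambda$ and so give no closed equation for $\hI$.
This is why we pass to $W$.

Fan \cite{Fan} used localization on $\PP(V\oplus\cO)$ to study $\PP(V)$.
The relation between a point of the cone and the twisted theory of a fixed component is due to Givental \cite{Givental:elliptic}, Brown \cite{Brown} and Fan-Lee \cite{FL}, and it is also one step of \cite{Koto}.
We prove the version that we need.
Extremal fixed components also play a central role in \cite{Iritani:blowups,GYY}.
In another direction, Gonz\'alez \cite{Gonzalez} has related shift operators to the quantum Kirwan map, for projective varieties and for linear representations, using affine gauged maps.
\end{remark}

Section \ref{sec:GW} collects the general facts on Givental cones.
Section \ref{sec:toric} describes $X$ and $W$ and computes the operators $\cS_i$.
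We prove Theorem \ref{thm:intro_criterion} in Section \ref{sec:criterion}, and Theorem \ref{thm:intro_main} in Section \ref{sec:main}.

\section{Genus-zero Gromov-Witten theory}
\label{sec:GW}

This section fixes notation and proves two properties of equivariant Givental cones, Propositions \ref{prop:leading} and \ref{prop:limit}.
Throughout, $Y$ is a smooth semi-projective variety with an action of a torus $\G$ such that $Y^\G$ is projective.

\subsection{Givental cone}

Our series are indexed by a monoid $S$ of monomials with an additive real degree.
Every non-trivial monomial has positive degree, and only finitely many have degree below a given bound.
We are given a homomorphism $\Eff(Y)\to S$, $\beta\mapsto\cQ^\beta$, such that $\deg\cQ^\beta$ is the degree of $\beta$ for some ample class.
We write $H\ps{S}$ for the space of formal series with coefficients in $H$, and $H\ps{S}_+$ for the series without constant term.
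Odd cohomology classes are accompanied by odd variables, with the usual sign rule.

Let $H^*_\G(Y)_\loc=H^*_\G(Y)\otimes_{H^*_\G(\pt)}\Frac(H^*_\G(\pt))$ and
\[
\cH_Y=H^*_\G(Y)\otimes_{H^*_\G(\pt)}\Frac\bigl(H^*_\G(\pt)[z]\bigr).
\]
An element of $\cH_Y$ is determined by its restrictions to the components of $Y^\G$, and also by its expansion at $z=\infty$.
The polynomial part $[\,\cdot\,]_+$ and the symbol $O(z^{-k})$ refer to this expansion.

For $\bt(z)\in H^*_\G(Y)_\loc[z]\ps{S}_+$, define $J_Y(\bt)$ by
\begin{equation}
\label{eqn:J}
zJ_Y(\bt)=z+\bt(-z)+\sum_{n,\beta}\frac{\cQ^\beta}{n!}\,
\ev_{1*}\left[\frac{\prod_{j=2}^{n+1}\ev_j^*\bt(\psi_j)}{z-\psi_1}\cap[Y_{0,n+1,\beta}]^\vir\right].
\end{equation}
Here $Y_{0,n+1,\beta}$ is the moduli space of genus-zero stable maps, and unstable terms are always omitted.
By virtual localization, $J_Y(\bt)\in\cH_Y\ps{S}$.
We say that $I$ \emph{lies on the cone of $Y$} if $I=J_Y(\bt)$ for some $\bt$.
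This means exactly that $-zI(-z)$ is a point of $\cL_{Y,\G}$.
The input $\bt$ is recovered from $I$ by $z+\bt(-z)=[zI]_+$.

For $\tau\in H^*_\G(Y)_\loc\ps{S}_+$, the fundamental solution is the operator
\[
M(\tau)\phi=\phi+\sum_{n,\beta}\frac{\cQ^\beta}{n!}\,
\ev_{1*}\left[\frac{\ev_2^*\phi\prod_{j=3}^{n+2}\ev_j^*\tau}{z-\psi_1}\cap[Y_{0,n+2,\beta}]^\vir\right].
\]
Its constant term is the identity, and $M(\tau)1=1+\tau/z+O(z^{-2})$.
We use two standard facts; see \cite{Givental:symplectic}, \cite[Appendix B]{CCIT} and \cite[Section 2]{Iritani:shift}.
First, every point of the cone has the form
\begin{equation}
\label{eqn:ruling}
J_Y(\bt)=M(\tau)\Upsilon,\qquad \Upsilon\in1+H^*_\G(Y)_\loc[z]\ps{S}_+.
\end{equation}
Second, let $p\in H^2_\G(Y)$, and let $\partial$ be a derivation that multiplies each monomial by a constant and satisfies $\partial\cQ^\beta=(p\cdot\beta)\cQ^\beta$.
The quantum differential equation and the divisor equation give
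\begin{equation}
\label{eqn:QDE}
(z\partial+p)\circ M(\tau)=M(\tau)\circ\bigl(z\partial+(p+\partial\tau)\star_\tau\bigr),
\end{equation}
where $\star_\tau$ is the big equivariant quantum product.

\subsection{Shift operators}
\label{subsec:shift}

In this subsection we also assume that $H^0(Y,\cO)^\G=\C$ and that the weights of $H^0(Y,\cO)$ lie in a strictly convex cone.
Then $H^*_\G(Y)$ is free over $H^*_\G(\pt)$ \cite[Proposition 2.1]{Iritani:shift}.
We call an element of $\cH_Y\ps{S}$ \emph{unlocalized} if its expansion at $z=\infty$ has coefficients in $H^*_\G(Y)$.
The evaluation maps are proper, since $Y$ is semi-projective.
Hence $J_Y(\bt)$ is unlocalized if $\bt$ is, and $M(\tau)$ and $\star_\tau$ preserve unlocalized series if $\tau$ is unlocalized.

For $n\in\Z$, put
\[
[\xi]_n=\frac1{\prod_{c=1}^n(\xi+cz)}:=
\begin{cases}
\prod_{c=1}^n(\xi+cz)^{-1}&\text{if }n\ge0,\\
\prod_{c=n+1}^0(\xi+cz)&\text{if }n<0.
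\end{cases}
\]
As rational functions of $\xi$ and $z$, these satisfy
\begin{equation}
\label{eqn:bracket}
[\xi]_m\,[\xi+mz]_n=[\xi]_{m+n},\qquad [\xi]_{n-1}=(\xi+nz)[\xi]_n.
\end{equation}

Let $k\colon\C^\times\to\G$ be \emph{semi-negative}, that is, non-positive on all weights of $H^0(Y,\cO)$.
Let $F_{\min}$ be the unique component of the $k$-fixed locus whose normal weights are all positive.
Each $k$-fixed point defines a section of the $Y$-bundle over $\PP^1$ associated with $k$.
For a component $F$ of $Y^\G$, let $\beta_F\in\Eff(Y)$ be the section class of a point of $F$ minus that of a point of $F_{\min}$.
The degree of an equivariant line bundle on $\beta_F$ is its $k$-weight along $F_{\min}$ minus its $k$-weight along $F$.

Let $\sigma_k$ be the automorphism of $\cH_F=H^*(F)\otimes\Frac(H^*_\G(\pt)[z])$ that fixes $H^*(F)$ and $z$ and sends each character $\chi$ to $\chi-(\chi\cdot k)z$.
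The \emph{shift operator} $\cS_k$ is the $\C\ps{S}$-linear operator on $\cH_Y\ps{S}$ given by
\begin{equation}
\label{eqn:shift}
(\cS_kf)|_F=\cQ^{\beta_F}\prod_\xi[\xi]_{n_\xi}\cdot\sigma_k(f|_F),
\qquad\text{where }\sigma_k\xi=\xi+n_\xi z.
\end{equation}
Here $\xi$ runs over the equivariant Chern roots of the normal bundle of $F$ \cite[Definition 3.13]{Iritani:shift}.
We may equally use the roots of $TY|_F$, because roots of weight zero have $n_\xi=0$.

\begin{theorem}[{\cite[Theorem 3.14, Remarks 3.10 and 3.11]{Iritani:shift}}]
\label{thm:shift}
If $k$ is semi-negative and $\tau\in H^*_\G(Y)\ps{S}_+$, there is an operator $\mathbb S_k(\tau)$ on $H^*_\G(Y)[z]\ps{S}$ such that $\cS_k\circ M(\tau)=M(\tau)\circ\mathbb S_k(\tau)$.
\end{theorem}

We need only the following consequence.

\begin{proposition}
\label{prop:leading}
Let $\bt$ be unlocalized, let $k$ be semi-negative, and let $p$ and $\partial$ be as in \eqref{eqn:QDE}.
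If the series $(z\partial+p-\cS_k)J_Y(\bt)$ has no terms of degree less than $a$, then its coefficients in degree $a$ belong to $H^*_\G(Y)[z]$.
\end{proposition}

\begin{proof}
Multiplying \eqref{eqn:ruling} by $z$ and taking polynomial parts gives
\[
z+\bt(-z)=z\Upsilon+\tau+\bigl[z(M(\tau)-1)(\Upsilon-1)\bigr]_+.
\]
In each degree, the last term involves only coefficients of $\tau$ and $\Upsilon$ of smaller degree.
By induction, $\tau$ and $\Upsilon$ are unlocalized.
By \eqref{eqn:QDE} and Theorem \ref{thm:shift}, the series in question is $M(\tau)P$ for some $P\in H^*_\G(Y)[z]\ps{S}$.
Since the constant term of $M(\tau)$ is the identity, $M(\tau)P$ and $P$ have the same terms of lowest degree.
\end{proof}

\subsection{Passing to a fixed component}

Let $\G=\T\times\C^\times$, and let $\mu$ be the equivariant parameter of the second factor.
Let $X$ be a component of $Y^{\C^\times}$ such that $\C^\times$ acts on its normal bundle $\cN$ with weight one.
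Suppose that we have a homomorphism $S\to\Z$, $s\mapsto|s|$, with $|\cQ^\beta|=c_1(\cN)\cdot\beta$ for all $\beta\in\Eff(X)$.

\begin{proposition}
\label{prop:limit}
Let $I=\sum_{s\in S}I_s\,s$ lie on the cone of $Y$.
Suppose that each $\mu^{|s|}I_s|_X$ is regular at $\mu=\infty$, with value $I_s^\infty$.
Then $\sum_sI_s^\infty s$ lies on the $\T$-equivariant cone of $X$.
\end{proposition}

\begin{proof}
Write $I=J_Y(\bt)$.
We apply virtual localization \cite{GP} to \eqref{eqn:J} and group the terms by $\C^\times$-fixed loci.
Push-forwards from these loci are computed by $\T$-localization, so all coefficients below are rational in $z$ and the equivariant parameters.
We write $e$ for the $\G$-equivariant Euler class and $N^\vir$ for the virtual normal bundle of a $\C^\times$-fixed locus.

A fixed stable map $f\colon(C,y_1,\dots,y_{n+1})\to Y$ contributes to $I|_X$ only if $f(y_1)\in X$.
Let $C_0$ be the connected component of $f^{-1}(X)$ containing $y_1$, and call $f$ a \emph{tail} if $C_0=\{y_1\}$.
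For a tail, $y_1$ lies on a cover of the closure of a one-dimensional orbit, so $\psi_1$ has non-zero $\C^\times$-weight.
For the other maps this weight is zero.
Thus the tails form an open and closed substack $\cT_{n,\beta}$ of the fixed locus in $Y_{0,n+1,\beta}$.
Using $\ev_1\colon\cT_{n,\beta}\to X$, we add their contribution to the input:
\begin{equation}
\label{eqn:tails}
\bt'(-z):=\bt(-z)|_X+e(\cN)\sum_{n,\beta}\frac{\cQ^\beta}{n!}\,
\ev_{1*}\left[\frac{\prod_{j=2}^{n+1}\ev_j^*\bt(\psi_j)}{(z-\psi_1)\,e(N^\vir)}\cap[\cT_{n,\beta}]^\vir\right].
\end{equation}
On $\cT_{n,\beta}$ the class $\psi_1$ contains a non-zero multiple of $\mu$.
Expanding at $\mu=\infty$, we therefore have
\begin{equation}
\label{eqn:polynomial}
\bt'\in H^*_\T(X)_\loc[z](\!(\mu^{-1})\!)\ps{S}_+.
\end{equation}
This is all that we need to know about the tails.

If $f$ is not a tail, then $f|_{C_0}$ is a stable map to $X$, marked by $y_1$ and by $m$ further points.
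Each of these is either a marking of $C$, or a node at which a tail is attached by its first marking.
Conversely, any such data glue to a fixed stable map.
Once the $m$ points are ordered, which accounts for a factor $1/m!$, the fixed locus is a fiber product, over copies of $X$, of some $X_{0,m+1,\beta}$ with spaces of tails.

Consider the normalization sequence at the attaching nodes.
Its fixed part identifies the virtual class with that of the fiber product.
Its moving part, together with the smoothings of the nodes, gives
\[
\frac1{e(N^\vir)}=\frac1{e(\cN_{0,m+1,\beta})}
\prod_{\text{nodes }j}\frac{\ev_j^*e(\cN)}{(-\psi_j-\psi^{(j)})\,e(N_j^\vir)}.
\]
Here $\cN_{0,m+1,\beta}$ is the virtual bundle with fibers $H^0(C_0,f^*\cN)-H^1(C_0,f^*\cN)$, and $\psi^{(j)}$ and $N_j^\vir$ are $\psi_1$ and $N^\vir$ for the tail at the $j$-th point.
The number of ways to distribute the $n$ markings turns $1/n!$ into the product of the corresponding factors for the tails.
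So the tails at the $j$-th point sum to the second term of \eqref{eqn:tails} at $z=-\psi_j$, while a marking gives the first term.
Hence
\begin{multline}
\label{eqn:restriction}
zI|_X=z+\bt'(-z)\\
+\sum_{m,\beta}\frac{\cQ^\beta}{m!}\,
\ev_{1*}\left[\frac{\prod_{j=2}^{m+1}\ev_j^*\bt'(\psi_j)}{z-\psi_1}\cdot
\frac{\ev_1^*e(\cN)}{e(\cN_{0,m+1,\beta})}\cap[X_{0,m+1,\beta}]^\vir\right].
\end{multline}

Now replace every monomial $s$ by $\mu^{|s|}s$, and expand at $\mu=\infty$.
The $\psi$-classes in \eqref{eqn:restriction} do not involve $\mu$, so each coefficient of the sum is $O(z^{-1})$.
By \eqref{eqn:polynomial}, $z+\bt'(-z)$ is then, coefficient by coefficient, the polynomial part in $z$ of the left-hand side.
By hypothesis the left-hand side contains no positive power of $\mu$, so the rescaled $\bt'$ has a limit $\bt^\infty$.
Moreover $\cN_{0,m+1,\beta}$ has $\C^\times$-weight one and rank $\rank\cN+c_1(\cN)\cdot\beta$, so
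\[
\mu^{c_1(\cN)\cdot\beta}\,\frac{\ev_1^*e(\cN)}{e(\cN_{0,m+1,\beta})}=1+O(\mu^{-1}).
\]
Setting $\mu^{-1}=0$ gives $\sum_sI_s^\infty s=J_X(\bt^\infty)$.
\end{proof}

\section{Toric bundles}
\label{sec:toric}

We recall the construction of $X$ from \cite[Section 3]{Koto}.
We then introduce the augmented bundle $W$ and write down its shift operators.

\subsection{Construction}

Let $\LL$ be a lattice, let $D_1,\dots,D_N\in\LL^\vee$, and let $\omega\in\LL^\vee\otimes\R$.
A subset $\alpha\subset\{1,\dots,N\}$ is an \emph{anti-cone} if $\omega\in\sum_{i\in\alpha}\R_{\ge0}D_i$.
We assume that $\sfL=(\LL^\vee,D,\omega)$ is \emph{smooth}: anti-cones exist, and $\{D_i\}_{i\in\alpha}$ generates $\LL^\vee$ for every anti-cone $\alpha$.
If $\alpha$ is a minimal anti-cone, then $\{D_i\}_{i\in\alpha}$ is linearly independent by Carath\'eodory's theorem, so it is a basis of $\LL^\vee$.
Let $\{D^\vee_{\alpha,i}\}_{i\in\alpha}$ be the dual basis.
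By minimality,
\begin{equation}
\label{eqn:omega}
\omega=\sum_{i\in\alpha}\omega(D^\vee_{\alpha,i})D_i
\qquad\text{with all }\omega(D^\vee_{\alpha,i})>0.
\end{equation}

The characters $D_i$ embed $\K=\Hom(\LL^\vee,\C^\times)$ in $\T=(\C^\times)^N$.
Let $V_1,\dots,V_N$ be non-zero vector bundles on $B$ with globally generated duals, and fix subbundle embeddings $V_i\subset\cO^{\oplus s_i}$.
Let $U\subset V$ be the set of points $(v_1,\dots,v_N)$ whose support $\{i:v_i\ne0\}$ is an anti-cone.
Then $\K$ acts freely on $U$, and we put
\[
X=\X_\sfL(\vec V)=U/\K,\qquad \pi\colon X\to B.
\]
This is a closed subvariety of $B\times\bigl((\bigoplus_i\C^{s_i})/\!/_\omega\K\bigr)$, so it is semi-projective.

Let $L_i=(U\times\C)/\K$, where $\T$ acts on $\C$ by its $i$-th coordinate, and put $u_i=c_1^\T(L_i)$.
We regard bundles on $B$ as bundles on $X$ with trivial linearization.
Then $v_i$ is an invariant section of $V_i\otimes L_i$.

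\subsection{Curve classes}
\label{subsec:curves}

Let $\LLeff\subset\LL$ be the monoid generated by all the $D^\vee_{\alpha,i}$.
It contains every $\ell$ for which $\{i:D_i(\ell)\ge0\}$ is an anti-cone.
By \eqref{eqn:omega}, $\omega$ is positive on $\LLeff\setminus\{0\}$.

For $\beta\in H_2(X,\Z)$, let $\ell(\beta)\in\LL$ be the degree of the $\K$-bundle $U\to X$ on $\beta$, so that $D_i(\ell(\beta))=u_i\cdot\beta$.
If $\beta$ is effective, then $\ell(\beta)\in\LLeff$.
Indeed, on an irreducible curve the indices $i$ with $v_i\not\equiv0$ form an anti-cone.
For these indices $L_i^{\oplus s_i}$ has a non-zero section, so $L_i$ has non-negative degree.

From now on, $S$ consists of the monomials $Q^dq^\ell x^m$, where $d\in\Eff(B)$, $\ell\in\LLeff$ and $x=(x_1,x_2,\dots)$ are formal variables.
The degree is $h\cdot d+\omega(\ell)+\sum_aam_a$ for a fixed ample class $h$ on $B$, and
\begin{equation}
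\label{eqn:Novikov}
\cQ^\beta=Q^{\pi_*\beta}q^{\ell(\beta)}.
\end{equation}
Setting $q=0$ means discarding the monomials with $\ell\ne0$, and is a ring homomorphism.
Let $\partial_i$ be the derivation that multiplies $Q^dq^\ell x^m$ by $D_i(\ell)$.

\begin{remark}
Koto rewrites $\C\ps{\Eff(B)\oplus\LLeff}$ as a ring of power series, in variables $y_i$, over an extended Novikov ring of $X$.
These variables occur only when some $V_i$ has rank one and $v_i$ vanishes nowhere.
We do not choose such coordinates.
The Novikov variables of $X$ always enter through \eqref{eqn:Novikov}, which is the map $\iota_*$ in the proof of \cite[Lemma 3.5]{Koto}.
\end{remark}

\subsection{The augmented bundle and its fixed loci}

The same construction applied to the bundles $V_i\oplus\cO$ gives
\[
W=\tU/\K,\qquad \tU\subset V\times\C^N,
\]
with coordinates $(v_i,w_i)$.
Everything above applies to $W$.
Let $\G=\T\times\T'$, where the $i$-th factor of $\T$ scales $(v_i,w_i)$, and the $i$-th factor $k_i$ of $\T'=(\C^\times)^N$ scales $w_i$ alone.
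Let $\mu_i$ be the equivariant parameter of $k_i$.
We linearize $L_i=(\tU\times\C)/\K$ by letting $\T'$ act trivially on $\C$, and again write $u_i=c_1^\G(L_i)$.
The divisor $Z_i=\{w_i=0\}$ has class
\[
p_i=u_i+\mu_i,
\]
and $X=Z_1\cap\dots\cap Z_N$.
The Euler sequence gives, in equivariant $K$-theory,
\begin{equation}
\label{eqn:Euler}
TW=TB+\sum_{j=1}^N\bigl(V_j\otimes L_j+\cO(Z_j)\bigr)-\cO^{\oplus\rank\LL}.
\end{equation}

The complement of $\tU$ has codimension at least two, so $H^0(W,\cO)$ is a subring of $H^0(B,\operatorname{Sym}V^\vee)[w_1,\dots,w_N]$.
Its weights are thus non-positive combinations of the $\lambda_i$ and the $\mu_i$, and its invariants are the constants.
Hence $W$ satisfies the assumptions of Section \ref{subsec:shift}, and each $k_i$ is semi-negative, with $F_{\min}=Z_i$.
We write $\cS_i=\cS_{k_i}$ and $\sigma_i=\sigma_{k_i}$.
Thus $\sigma_i$ is the substitution $\mu_i\mapsto\mu_i-z$.

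A point of $W$ is $\T$-fixed exactly when its support is a minimal anti-cone $\alpha$.
The points with support $\alpha$ form the fiber product $W_\alpha$ over $B$ of the bundles $\PP(V_j\oplus\cO)$, $j\in\alpha$.
The components of $W^\G$ are therefore
\[
F_{\alpha,\gamma}=\{v_j=0\text{ for }j\in\gamma,\ \ w_j=0\text{ for }j\in\alpha\setminus\gamma\}\subset W_\alpha,
\qquad\gamma\subset\alpha.
\]
Such a component lies in $Z_i$ if $i\notin\gamma$, and is disjoint from $Z_i$ if $i\in\gamma$.

\begin{lemma}
\label{lem:shift}
Fix $i$ and $F=F_{\alpha,\gamma}$.
Put $b=D^\vee_{\alpha,i}$ if $i\in\gamma$, and $b=0$ otherwise.
On $F$ we have
\begin{equation}
\label{eqn:sigma}
\sigma_iu_j=u_j+D_j(b)z,\qquad \sigma_ip_j=p_j+(D_j(b)-\delta_{ij})z,
\end{equation}
and, with $\rho$ running over the Chern roots of $V_j$,
\begin{equation}
\label{eqn:Si}
(\cS_if)|_F=q^b\prod_{j=1}^N\Bigl([p_j]_{D_j(b)-\delta_{ij}}\prod_\rho[u_j+\rho]_{D_j(b)}\Bigr)\cdot\sigma_i(f|_F).
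\end{equation}
In particular, $(\cS_if)|_F=p_i\,\sigma_i(f|_F)$ if $i\notin\gamma$.
\end{lemma}

\begin{proof}
On the points of $\tU$ over $F$, the cocharacter $k_i$ acts in the same way as the cocharacter $b$ of $\K$.
So $k_i$ has weight $-D_j(b)$ on $L_j|_F$, which gives \eqref{eqn:sigma}.
Its weight on $L_j|_{Z_i}$ is zero, so $\ell(\beta_F)=b$.
Also $\pi_*\beta_F=0$, because $k_i$ acts trivially on $B$.
Now \eqref{eqn:Si} follows from \eqref{eqn:shift} and \eqref{eqn:Euler}.
\end{proof}

\section{Lagrangian cone of the augmented bundle}
\label{sec:criterion}

We show that a solution of the shift equations lies on the cone of $W$ as soon as it does so at $q=0$.

\begin{theorem}
\label{thm:criterion}
Let $I\in\cH_W\ps{S}$ be unlocalized, with constant term $1$.
Suppose that
\begin{itemize}
\item[\textbf{(A)}] $I|_{q=0}=J_W(\bt_0)|_{q=0}$ for some $\bt_0$;
\item[\textbf{(B)}] $(z\partial_i+p_i)I=\cS_iI$ for $1\le i\le N$.
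\end{itemize}
Then $I$ lies on the cone of $W$.
\end{theorem}

\begin{proof}
Define $\bt$ by $z+\bt(-z)=[zI]_+$, and put $E=J_W(\bt)-I$.
Then $E$ is unlocalized and is $O(z^{-2})$.
By \textbf{(A)}, $\bt$ and $\bt_0$ agree at $q=0$, so $E|_{q=0}=0$.
Suppose that $E\ne0$, and let $f\,Q^dq^\ell x^m$ be a non-zero term of $E$ of least degree.
Then $\ell\ne0$.

By \textbf{(B)}, we have $(z\partial_i+p_i-\cS_i)E=(z\partial_i+p_i-\cS_i)J_W(\bt)$.
The left-hand side has no terms of degree less than that of $Q^dq^\ell x^m$.
By Proposition \ref{prop:leading}, its coefficient $P_i$ of $Q^dq^\ell x^m$ belongs to $H^*_\G(W)[z]$.
We compute $P_i$ on $F=F_{\alpha,\gamma}$ by Lemma \ref{lem:shift}.
If $i\in\gamma$, then $p_i|_F=0$ and $\cS_i$ strictly raises the degree on $F$.
Hence
\begin{equation}
\label{eqn:leading}
P_i|_F=
\begin{cases}
D_i(\ell)z\,f|_F&\text{if }i\in\gamma,\\
(p_i+D_i(\ell)z)\,f|_F-p_i\,\sigma_i(f|_F)&\text{if }i\notin\gamma.
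\end{cases}
\end{equation}
We will show that $f|_F=0$ for every $F=F_{\alpha,\gamma}$, which is a contradiction.
Since $\omega(\ell)>0$, by \eqref{eqn:omega} we can choose $i\in\alpha$ with $n:=D_i(\ell)>0$.

\smallskip
\emph{Case 1: $i\in\gamma$.}
The left-hand side of \eqref{eqn:leading} is polynomial in $z$, and the right-hand side is $O(z^{-1})$.
So $f|_F=0$ and $P_i|_F=0$.

\smallskip
\emph{Case 2: $i\notin\gamma$.}
Put $p=p_i|_F$.
By \eqref{eqn:sigma}, $u_i|_F$ does not involve $\mu_i$.
Hence $H^*_\G(F)$ is the polynomial ring $A[p]$ over $A=H^*(F)[\lambda,\mu_j:j\ne i]$, and $\sigma_i$ acts by $p\mapsto p-z$.

By Case 1, $f$ and $P_i$ vanish on $F'=F_{\alpha,\gamma\cup\{i\}}$.
In the projective bundle $\PP(V_i\oplus\cO)\times_BF'\subset W_\alpha$, the component $F$ is the divisor $\{w_i=0\}$, and its complement is a vector bundle over $F'$.
By the Gysin sequence, a class on this projective bundle that vanishes on $F'$ is a push-forward from $F$, so its restriction to $F$ is divisible by $p$.
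We apply this to the coefficient of each power of $z$ and obtain
\begin{equation}
\label{eqn:divisible}
f|_F\in pA[p](\!(z^{-1})\!),\qquad P_i|_F\in pA[z][p].
\end{equation}

The $A[z]$-linear operator
\[
g(p)\longmapsto z^{-1}\bigl((p+nz)g(p)-p\,g(p-z)\bigr)
\]
preserves $pA[z][p]$ and sends $p^r$ to $(n+r)p^r$ plus terms of lower order in $p$.
It is therefore bijective on $pA[z][p]$.
Let $g\in pA[z][p]$ be the preimage of $P_i|_F$.
By \eqref{eqn:leading}, $\eta=f|_F-g/z$ satisfies $(p+nz)\eta=p\,\sigma_i\eta$.
Multiplying by $\prod_{c=1}^{n-1}(p+cz)$, we find that
\[
\zeta=\eta\prod_{c=1}^n(p+cz)
\]
is invariant under $\sigma_i$.
A periodic rational function is constant, so $\zeta$ is independent of $\mu_i$.
By \eqref{eqn:divisible}, the coefficients of its expansion at $z=\infty$ then lie in $A\cap pA[p]=0$.
Thus $\eta=0$, and $zf|_F=g$ is both polynomial in $z$ and $O(z^{-1})$.
So $f|_F=0$.
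\end{proof}

\section{Mirror theorem for toric bundles}
\label{sec:main}

We keep the notation of Section \ref{sec:toric}.

\subsection{Main theorem}

Let
\[
I_V^\lambda=J_V(\bt)\in H^*(B)[\lambda][z,z^{-1}]\ps{\Eff(B)}\ps{x}
\]
lie on the $\T$-equivariant cone of $V$.
For $\ell\in\LL$, put
\[
I_\ell=I_V^{u+D(\ell)z}\prod_{j=1}^N\prod_\rho[u_j+\rho]_{D_j(\ell)},
\]
where $\rho$ runs over the Chern roots of $V_j$.
This expression makes sense on $W$ as well as on $X$, compatibly with restriction.

\begin{theorem}
\label{thm:main}
The series
\[
\hI=e^{\sum_it_iu_i/z}\sum_{\ell\in\LL}q^\ell e^{\sum_iD_i(\ell)t_i}I_\ell
\]
belongs to $\cH_X\ps{\Eff(B)\oplus\LLeff}\ps{t,x}$ and lies on the $\T$-equivariant cone of $X$.
\end{theorem}

By the string equation, $e^{\sum_it_i\lambda_i/z}I_V^\lambda$ also lies on the cone of $V$, and its coefficients are again polynomial in $\lambda$.
The substitution $\lambda_i\mapsto u_i+D_i(\ell)z$ turns the new factor into the two exponentials in $\hI$.
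So we may include $t$ among the variables $x$, and it suffices to treat $\hI=\sum_\ell q^\ell I_\ell$.
On $W$, define
\begin{equation}
\label{eqn:IW}
I_W=\sum_{\ell\in\LL}q^\ell\Phi_\ell,\qquad \Phi_\ell=I_\ell\prod_{j=1}^N[p_j]_{D_j(\ell)}.
\end{equation}

If $\ell\notin\LLeff$, then $\{j:D_j(\ell)\ge0\}$ is not an anti-cone.
So the sections $(v_j,w_j)$ with $D_j(\ell)<0$ have no common zero on $W$, and
\[
\prod_{j:\,D_j(\ell)<0}\Bigl(p_j\prod_\rho(u_j+\rho)\Bigr)=0.
\]
This class is a factor of $\Phi_\ell$, so $\Phi_\ell=0$.
The same argument with the sections $v_j$ shows that $I_\ell=0$ on $X$.
Thus $\hI\in\cH_X\ps{S}$ and $I_W\in\cH_W\ps{S}$.
The series $I_W$ has constant term $1$.
It is unlocalized, since each factor in its denominators has the form $\xi+cz$ with $c\ne0$.
We now check \textbf{(A)} and \textbf{(B)} for $I_W$.

\subsection{Initial condition}

Consider the Kirwan map
\[
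\kappa\colon H^*_\T(V)\to H^*_\G(\tU)=H^*_{\G/\K}(W)\to H^*_\G(W).
\]
It is $H^*(B)$-linear and sends $\lambda_j$ to $u_j$, so $I_W|_{q=0}=\kappa(I_V^\lambda)$.
Condition \textbf{(A)} therefore follows from the next lemma.

\begin{lemma}
We have $\kappa(J_V(\bt))=J_W(\kappa\bt)|_{q=0}$.
\end{lemma}

\begin{proof}
Let $W_{0,n,(d,0)}$ be the space of stable maps with $\pi_*\beta=d$ and $\ell(\beta)=0$.
We claim that both squares in the following diagram are Cartesian:
\[
\xymatrix{
W_{0,n,(d,0)}\ar[d]_{\ev_1}&\tU_{0,n,d}\ar[l]\ar[r]\ar[d]_{\ev_1}&V_{0,n,d}\ar[d]_{\ev_1}\\
W&\tU\ar[l]\ar[r]&V
}
\]
The map $V\times\C^N\to\prod_j\C^{s_j+1}$ contracts every connected complete curve, and $\tU$ is the preimage of an open set.
So a stable map to $V\times\C^N$ lands in $\tU$ as soon as its first marking does.
This proves the claim for the right square.

Since $\omega$ is positive on $\LLeff\setminus\{0\}$, a stable map to $W$ with $\ell=0$ has $\ell=0$ on every irreducible component.
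The domain has genus zero, so the pull-back of the $\K$-bundle $\tU\to W$ is trivial; in a family, it comes from the base.
A lift of the stable map to $\tU$ is thus the same as a lift of its first marking.
This proves the claim for the left square.

The horizontal maps are smooth and equivariant, and they are compatible with all evaluation maps and $\psi$-classes.
The relative tangent bundles of $\tU\to W$ and $\tU\to V$ are trivial, and $H^1(C,\cO_C)=0$ in genus zero.
Hence the obstruction theories are compatible, and both outer virtual classes pull back to $[\tU_{0,n,d}]^\vir$.
Proper push-forward commutes with smooth pull-back, so $\kappa$ sends each term of \eqref{eqn:J} for $V$ to the corresponding term for $W$.
\end{proof}

\subsection{Shift equations}

Fix $i$ and a component $F$ of $W^\G$, and let $b$ be as in Lemma \ref{lem:shift}.
By \eqref{eqn:sigma}, $\sigma_i$ sends $I_V^{u+D(\ell)z}$ to $I_V^{u+D(\ell+b)z}$.
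Using \eqref{eqn:Si} and then the two identities \eqref{eqn:bracket}, we obtain on $F$
\begin{align*}
\cS_i(q^\ell\Phi_\ell)
&=q^{\ell+b}\,I_V^{u+D(\ell+b)z}\prod_{j=1}^N\Bigl([p_j]_{D_j(\ell+b)-\delta_{ij}}\prod_\rho[u_j+\rho]_{D_j(\ell+b)}\Bigr)\\
&=\bigl(p_i+D_i(\ell+b)z\bigr)\,q^{\ell+b}\Phi_{\ell+b}\\
&=(z\partial_i+p_i)(q^{\ell+b}\Phi_{\ell+b}).
\end{align*}
The first identity in \eqref{eqn:bracket} is applied here with $m=n_\xi$.
This is legitimate: either $m=0$, or $\xi$ has non-zero weight on $F$ and every $\xi+cz$ is invertible.
Summing over $\ell\in\LL$ gives \textbf{(B)} on $F$, and hence on $W$.

\subsection{Proof of Theorem \ref{thm:main}}

By Theorem \ref{thm:criterion}, $I_W$ lies on the cone of $W$.
This is an identity between unlocalized series, so it remains true when $\T'$ is replaced by its diagonal $\C^\times$, that is, when $\mu_1=\dots=\mu_N=\mu$.

The subvariety $X$ is a component of $W^{\C^\times}$, and its normal bundle $\cN=\bigoplus_j\cO(Z_j)|_X$ has weight one.
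Put $|Q^dq^\ell x^m|=\sum_jD_j(\ell)$, so that $|\cQ^\beta|=c_1(\cN)\cdot\beta$.
The classes $u_j|_X$ do not involve $\mu$, and $\mu^n[u_j+\mu]_n\to1$ as $\mu\to\infty$ for every $n\in\Z$.
Hence, by \eqref{eqn:IW},
\[
\lim_{\mu\to\infty}\mu^{\sum_jD_j(\ell)}\,\Phi_\ell|_X=I_\ell.
\]
By Proposition \ref{prop:limit}, $\hI=\sum_\ell q^\ell I_\ell$ lies on the cone of $X$.
\qed

\end{document}
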